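# The shortest time in which a particle detector can record a thermal spectrum

Claude

*Autonomous unpublished manuscript*

## Abstract

An Unruh-DeWitt detector that is coupled to a field for a proper time $2T$ is excited by the switching as well as by thermal noise. We minimise its excitation rate over all smooth window functions of this duration, for uniform acceleration and for a general class of stationary spectra at inverse temperature $\beta$. We find the exact asymptotic form of the minimum at large energy gap $\Omega$, including the prefactor, uniformly for $T$ bounded away from zero. At fixed $T$ the minimum is governed by the inverse temperature $(2\beta/\pi)\arctan\sinh(\pi T/\beta)$. The least duration that yields the thermal rate to relative accuracy $\varepsilon$ is $(2\beta/\pi)\ln(2\beta\Omega/\pi x_\varepsilon)+o(1)$, where $x_\varepsilon$ is fixed by the largest eigenvalue of an explicit integral operator. The best previously established waiting times grow as a power of $\Omega$. If a single window is merely stretched, thermality is attainable exactly when $\int^\infty d\Omega/[\Omega\,T(\Omega)]$ converges. The results carry over to static detectors in de Sitter spacetime and in (1+1) dimensional Schwarzschild spacetime.

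## 1. Introduction

The particle content of a state of a quantum field depends on who examines it. The Minkowski vacuum, for instance, contains quanta of the modes natural to an accelerated frame [1]. Unruh and DeWitt gave this statement an operational meaning by coupling a small quantum system to the field [2, 3]. If the system has constant proper acceleration $g$ and stays coupled for ever, its transition rate is Planckian, with inverse temperature $\beta=2\pi/g$.

An actual measurement begins and ends, and the switching itself causes transitions. In (3+1) dimensions abrupt switching gives a divergent probability, while smooth switching gives a finite one [4, 5, 6]. Sriramkumar and Padmanabhan [7] evaluated the response for gaussian, exponential and rectangular windows of width $T$. They also gave an expansion in $1/T$ for a general window at a fixed gap $\Omega$.

At large $\Omega$ the thermal signal is exponentially small, and such an expansion does not show when it emerges from the transients. The strongest results we know on this question are those of Fewster, Juárez-Aubry and Louko [8]. They proved that detailed balance fails at large $\Omega$ for any one compactly supported window. They also proved that it is recovered if a suitable window is stretched by a power of $\Omega$, and that no power suffices if only a plateau is stretched. For abrupt switching an exponentially long time was estimated in [9]. The small-gap regime of circular motion has been treated in [10]. These works leave open how long the detector must operate when it is switched in the best possible way.

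We answer that question here, to lowest order in the coupling. The main result is the asymptotic formula (12) for the least excitation rate over all windows of a given duration. For a uniformly accelerated detector it shows that the duration

$$2T=\frac4g\ln\frac{\Omega}{g}+O(1)$$

is necessary and sufficient to record the Planck spectrum up to the energy $\Omega$ with a prescribed relative accuracy. We determine the $O(1)$ term as well. We also find the exact condition on $T(\Omega)$ for the stretched windows used in [7, 8].

Several ideas are borrowed. Our minimisation is a thermal counterpart of the time and band limiting problem, whose top eigenvalue was estimated by Fuchs [11]. Our trial windows generalise the "exponential of semicircle" window, which Barnett analysed by contour deformation [12]. Combining an exponential factor with Szegő's theorem is a method from the theory of extremal polynomials [13]. The integral operator that appears is familiar from the Painlevé III equation [14]. The treatment of stretched windows adapts arguments of Ingham and of Paley and Wiener [15].

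Section **2** sets up the problem. Section **3** states and proves the results. Section **4** applies them to curved spacetimes, and section **5** contains the conclusions. The longer estimates are in the appendices.

## 2. Response of the Unruh-DeWitt detector over a finite time

A *window* is a real, smooth function $W\not\equiv0$ of compact support that multiplies the monopole coupling. It has *duration* $2T$ if it vanishes outside $[-T,T]$. We write $\hat W(\omega)=\int d\tau\,e^{-i\omega\tau}W(\tau)$ and $\|W\|^2=\int d\tau\,|W|^2$.

Suppose that the Wightman distribution on the trajectory depends only on $\tau-\tau'$, and let $\mathcal R_\infty$ be its Fourier transform, the infinite-time rate. The response function is then [8]

$$\mathcal F_W(\Omega)=\iint d\tau\,d\tau'\,W(\tau)W(\tau')e^{-i\Omega(\tau-\tau')}G^+(\tau-\tau')=\int\frac{d\omega}{2\pi}|\hat W(\omega)|^2\,\mathcal R_\infty(\Omega-\omega).\tag1$$

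The finite-time rate is $\mathcal R_W=\mathcal F_W/\|W\|^2$. Since $|\hat W|^2$ is even,

$$\frac{\mathcal R_W(\Omega)}{\mathcal R_\infty(\Omega)}=\int\frac{d\omega}{2\pi}\frac{|\hat W(\omega)|^2}{\|W\|^2}\,w_\Omega(\omega),\qquad w_\Omega(\omega)=\frac{\mathcal R_\infty(\Omega-\omega)+\mathcal R_\infty(\Omega+\omega)}{2\mathcal R_\infty(\Omega)}.\tag2$$

For uniform acceleration through the vacuum of a massless scalar field in (3+1) dimensions,

$$G^+(s)=-\frac1{4\beta^2\sinh^2[\pi(s-i0)/\beta]},\qquad\mathcal R_\infty(\Omega)=\frac1{2\pi}\frac{\Omega}{e^{\beta\Omega}-1}.\tag3$$

If $W=\chi(\tau/T)$, Taylor's theorem gives

$$\mathcal R_W=\mathcal R_\infty+\frac{\|\chi'\|^2}{2T^2\|\chi\|^2}\,\mathcal R_\infty''+O(T^{-4}).$$

This is the expansion of [7], except that the coefficient involves the whole profile rather than $\chi''(0)$. Its remainder need not be small compared with $e^{-\beta\Omega}$.

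The spectrum (3) has two useful properties. First, $\mathcal R_\infty(-\nu)=\mathcal R_\infty(\nu)+\nu/2\pi$, and by (1) the same identity holds for $\mathcal R_W$. Hence

$$\frac{\mathcal F_W(-\Omega)}{\mathcal F_W(\Omega)}=1+(e^{\beta\Omega}-1)\frac{\mathcal R_\infty(\Omega)}{\mathcal R_W(\Omega)},\tag4$$

so the ratio (2) also measures the failure of detailed balance.

Second, *for every window the ratio (2) is at least 1 and is a nondecreasing function of $\Omega$ on the whole real line.* To see this, set $\beta=1$ and $r=2\pi\mathcal R_\infty$. The function $r$ is the convolution of $(e^t+1)^{-1}$ with itself. So $r''$ is the convolution of $\frac14\operatorname{sech}^2(t/2)$ with itself, and is positive and log-concave. Integration by parts gives

$$2[w_\Omega(\omega)-1]=\frac{\int dt\,(|\omega|-|t|)_+\,r''(\Omega+t)}{\int dt\;t_+\,r''(\Omega+t)}\ge0,\tag5$$

where $t_+=\max(t,0)$. Call this quotient $\kappa$. The function $\phi(t)=(|\omega|-|t|)_+-\kappa t_+$ is nonnegative to the left of some $t_0$ and nonpositive to its right. For $\Omega'>\Omega$, the ratio $\rho(t)=r''(\Omega'+t)/r''(\Omega+t)$ is nonincreasing. Therefore

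$$\int dt\,\phi(t)\,r''(\Omega'+t)=\int dt\,\phi(t)\,[\rho(t)-\rho(t_0)]\,r''(\Omega+t)\ge0,$$

which says that $w_{\Omega'}\ge w_\Omega$.

A window that is accurate at the gap $\Omega$ is thus at least as accurate at every smaller gap. The best attainable accuracy is described by

$$\mathcal E(\Omega,T)=\inf\left\{\frac{\mathcal R_W(\Omega)}{\mathcal R_\infty(\Omega)}:\ W\text{ has duration }2T\right\},\tag6$$

which is nonincreasing in $T$.

We shall compute $\mathcal E$ under a weaker hypothesis than (3). We assume that $\mathcal R_\infty$ is continuous and strictly positive, and that for some $\beta>0$, $c_0>0$ and $p\ge0$,

$$\mathcal R_\infty(\Omega)\sim c_0\Omega^pe^{-\beta\Omega},\qquad\mathcal R_\infty(-\Omega)\sim c_0\Omega^p\qquad(\Omega\to+\infty).\tag7$$

The spectrum (3) has $p=1$.

Uniform acceleration through a field of mass $m>0$ also satisfies (7) with $p=1$. Its rate is proportional to $e^{-\pi\Omega/g}\int_m^\infty d\mu\,\mu K_{i\Omega/g}(\mu/g)^2$ [16], so it is positive and obeys detailed balance. Its Wightman function differs from (3) by an integrable function, so the two rates differ by a continuous function that vanishes at infinity.

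In all the proofs below we choose units with $\beta=\pi$ and set $c_0=1$. Then $\mathcal R_\infty(\nu)=q(\nu)e^{-\pi\nu_+}$, where $q(\nu)\sim|\nu|^p$ at infinity and $q$ lies between two positive multiples of $(1+|\nu|)^p$. In particular $\mathcal R_\infty(\nu')\le C\,\mathcal R_\infty(\nu)$ whenever $\nu\le\nu'$. It follows that, for each $0<\eta<1$ and all $\Omega>0$,

$$c_\eta\,e^{\pi\min(|\omega|,\eta\Omega)}\le w_\Omega(\omega)\le C(1+|\omega|)^pe^{\pi\min(|\omega|,\Omega)},\qquad\lim_{\Omega\to\infty}w_\Omega(\omega)=\cosh\pi\omega.\tag8$$

The limit is locally uniform in $\omega$.

## 3. Detector response with optimal window functions

Define

$$k=\operatorname{sech}\frac{\pi T}\beta,\qquad k'=\tanh\frac{\pi T}\beta,\qquad x=\frac{\beta\Omega k}\pi,\qquad\ln D=\frac2\pi\int_0^{\pi/2}d\varphi\,\ln\left|1-\frac k{\cos\varphi}\right|.\tag9$$

The quantity $D$ is positive and continuous in $k$, and equals 1 at $k=0$. Let $\lambda(x)$ be the norm of the positive operator $K_x$ on $L^2(\mathbb R)$ with kernel

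$$K_x(u,v)=\frac{e^{-x\cosh u}\;e^{-x\cosh v}}{2\pi\cosh\frac12(u-v)}.\tag{10}$$

For $x>0$ this is its largest eigenvalue. Appendix C shows that $\lambda$ is continuous and strictly decreasing on $[0,\infty)$, that $\lambda(0)=1$, and that

$$\lambda(x)\sim\frac{e^{-2x}}{\sqrt{4\pi x}}\quad(x\to\infty),\qquad\frac1{\lambda(x)}-1\sim\frac{\pi^4}{8\ln^2x}\quad(x\to0).\tag{11}$$

Our main result is the following. *Assume (7) and fix $T_0>0$. As $\Omega\to\infty$, uniformly in $T\ge T_0$,*

$$\boxed{\;\mathcal E(\Omega,T)=[1+o(1)]\;\frac{D^p\sqrt{k'}}{\lambda(x)}\;\exp\left\{\frac{2\beta\Omega}\pi(\arcsin k-k)\right\}.\;}\tag{12}$$

*The same formula holds if only nonnegative windows are admitted.*

By compactness, it suffices to prove (12) along sequences $(\Omega,T)$ for which $\Omega\to\infty$, $k\to k_*\in[0,1)$ and $x\to x_*\in[0,\infty]$. All limits in the proof are taken along such a sequence, and a star marks a limiting value. We treat $x_*=\infty$ in **3(a)** and $x_*<\infty$ in **3(b)**.

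We shall use Szegő's theorem in the following form [17]. Let $\langle\cdot\rangle$ denote the mean over the circle $z=e^{i\varphi}$. If $Y(\varphi)\ge0$ is even, and $Y$ and $\ln Y$ are integrable, then

$$\inf_P\,\langle|P|^2Y\rangle=\exp\langle\ln Y\rangle.\tag{13}$$

Here $P$ runs over the real polynomials with $P(0)=1$ and no zeros in $|z|\le1$. Such polynomials are positive on $[-1,1]$. We also recall that $\langle\ln|Q|\rangle=0$ for a polynomial $Q$ with $Q(0)=1$ whose zeros all lie on the circle.

One family of trial windows serves for both cases. Let $\mathcal S_T$ be the strip $|\operatorname{Im}\tau|<\pi/2$ with the two real slits $|\tau|\ge T$ removed. On it define $\theta$ and $z$ by

$$\theta(\tau)=\arccos(k\cosh\tau),\qquad\tanh\tau=\frac{2k'z}{1+z^2},\quad|z|<1.\tag{14}$$

The principal branch of $\theta$ is holomorphic on $\mathcal S_T$. Its real part is $0$ on the slits, is $\pi/2$ on the edges of the strip, and lies between these values inside.

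The function $\tanh\tau$ maps $\mathcal S_T$ conformally onto the plane cut along $(-\infty,-k']\cup[k',\infty)$. Hence $z$ maps $\mathcal S_T$ conformally onto the unit disc and takes $[-T,T]$ to $[-1,1]$. Differentiation gives

$$\frac{d\tau}{dz}=\frac{2k'(1-z^2)}{\Delta},\qquad\frac{d\theta}{d\tau}=-\frac{2kz}{1-z^2},\qquad\Delta=(1+z^2)^2-4k'^2z^2=\frac{(1+z^2)^2}{\cosh^2\tau}.\tag{15}$$

All zeros of $\Delta$ lie on the unit circle.

Fix an integer $n>p/2$ and put $N=2n+1$. For a real polynomial $P$ that is positive on $[-1,1]$, let

$$W=e^{\Omega\theta}h\quad\text{on }[-T,T],\qquad h=[(1-z^2)\Delta]^NP(z),\tag{16}$$

with $W=0$ elsewhere. Its response is evaluated by contour integration in Appendix A. The result is

$$\frac{\mathcal F_W(\Omega)}{\Omega^p}\to\pi\langle|P|^2Y_*\rangle,\qquad Y=|(1-z^2)\Delta|^{2N}\left|\frac{d\tau}{dz}\right|\left|1-\frac k{|\sin\varphi|}\right|^p.\tag{17}$$

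Appendix A also shows that $W$ is $C^n$. By compressing it slightly and mollifying, we can approximate it in the Sobolev space $H^n$ by smooth nonnegative windows of duration $2T$. Since $2n>p$, the response (1) is continuous in that norm. So (16) may be used to bound $\mathcal E$ from above.

### 3(a). Windows shorter than the waiting time

Let $x\to\infty$. By (11), the claim (12) becomes

$$\mathcal E\sim\mathcal E_0\equiv D^p\sqrt{4\pi k'x}\;e^{2\Omega\arcsin k}.\tag{18}$$

We begin with the upper bound. From (15),

$$\Omega\theta=\Omega\arccos k-4k'x\int_0^z\frac{\zeta\,d\zeta}{\Delta(\zeta)}.$$

On $(-1,1)$ we have $0<\Delta\le4$, and $\Delta(0)=1$. Also $h^2\,d\tau/dz$ is a polynomial with bounded coefficients that equals $2k'P(0)^2$ at $z=0$. Taking $P(0)=1$, Laplace's method in the variable $z$ gives

$$\|W\|^2\sim\sqrt{\pi k'/x}\;e^{2\Omega\arccos k}.\tag{19}$$

The weight $Y$ is bounded, and $\exp\langle\ln Y\rangle=2k'D^p$. By (13), we can bring the limit in (17) arbitrarily close to $2\pi k'_*D_*^p$. Dividing $\mathcal F_W$ by (19) and by $\mathcal R_\infty\sim\Omega^pe^{-\pi\Omega}$, we obtain $\limsup\mathcal E/\mathcal E_0\le1$.

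For the lower bound, fix $\sigma>0$. Appendix B shows that, far enough along the sequence, *every* window of duration $2T$ satisfies

$$|\hat W(xt)|^2\le\frac{(1+\sigma)\,\mathcal F_W(\Omega)}{x\,(D\Omega)^p}\;\frac{e^{2\Omega\arccos k-k'xt^2}}{(1-|t|)^2\,U(t)^2},\qquad-1<t<1.\tag{20}$$

Here $U$ does not depend on $W$, satisfies $U(0)=1$, and converges locally uniformly to a positive continuous function.

Since $k$ stays away from 1, we can choose $\eta<1$ with $\pi\eta>2\sup(k^{-1}\arcsin k)$. We integrate (20) over $|t|\le\eta$, and bound the remaining frequencies by (2) and (8). This gives

$$\|W\|^2\le\frac{\mathcal F_W(\Omega)}{\mathcal R_\infty(\Omega)}\left\{\frac{1+\sigma+o(1)}{\mathcal E_0}+\frac{e^{-\pi\eta x}}{c_\eta}\right\}.$$

By the choice of $\eta$, we have $\mathcal E_0e^{-\pi\eta x}\to0$. As $\sigma$ is arbitrary, (18) follows.

Let us examine the result at fixed $T$. With the units restored, it reads

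$$\inf_W\mathcal R_W(\Omega)\sim c_0(D\Omega)^p\sqrt{4\beta\Omega kk'}\;e^{-\beta_T\Omega},\qquad\beta_T=\frac{2\beta}\pi\arctan\sinh\frac{\pi T}\beta.\tag{21}$$

There are two limits to check. As $T\to\infty$, $\beta_T$ increases to $\beta$. In the formal zero-temperature limit $\beta\to\infty$, with $p=0$ and $c_0=1$, the right side becomes $2\sqrt{\pi\Omega T}e^{-2\Omega T}$. This is half of Fuchs' value [11] for the least fraction of $\|W\|^2$ at frequencies $|\omega|>\Omega$, as it should be, since only $\omega>\Omega$ then contributes to (1).

In [8] the response is called asymptotically thermal if $\Omega^{-1}\ln[\mathcal F_W(-\Omega)/\mathcal F_W(\Omega)]\to\beta$. For the spectrum (3), equations (4), (11) and (12) show that the supremum of this expression over windows is $\beta_T+o(1)$, uniformly in $T\ge T_0$. So the criterion of [8] can be met if and only if $T\to\infty$, however slowly. Obtaining the rate itself takes longer, as we now show.

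### 3(b). Windows of logarithmic or longer duration

Let $x_*<\infty$. Then $k\to0$ and $\Omega(\arcsin k-k)\to0$, so the claim (12) becomes

$$\mathcal E\to1/\lambda(x_*).\tag{22}$$

Let $\mathcal H$ be the Hardy space of the strip $|\operatorname{Im}\tau|<\pi/2$, with norm

$$\|h\|_{\mathcal H}^2=\int\frac{d\omega}{2\pi}\,|\hat h(\omega)|^2\cosh\pi\omega.$$

This is the mean of the squared $L^2$ norms of $h$ on the two edges. With $z=\tanh(\tau/2)$, the map $h\mapsto(1-z^2)^{-1/2}h$ is a constant multiple of an isometry onto the Hardy space $H^2$ of the disc [18].

The Fourier transform of $[2\pi\cosh(u/2)]^{-1}$ is $\operatorname{sech}\pi\omega$. Thus $K_x=AA^*$, where $A$ is the Fourier multiplier $(\operatorname{sech}\pi\omega)^{1/2}$ followed by multiplication by $e^{-x\cosh\tau}$. Consequently

$$\lambda(x)=\sup_{h\in\mathcal H}\frac{\|e^{-x\cosh\tau}h\|^2}{\|h\|_{\mathcal H}^2}.\tag{23}$$

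The supremum may be restricted to functions that are positive on the real line. Indeed, the kernel (10) is positive, so $(\psi,K_x\psi)$ is nearly maximised by unit vectors $\psi\ge0$. For $h=K_0(e^{-x\cosh\tau}\psi)>0$, the quotient in (23) equals $\|K_x\psi\|^2/(\psi,K_x\psi)$, which is at least $(\psi,K_x\psi)$.

For the upper bound we again use (16). Now $z\to\tanh(\tau/2)$ and $h\to h_*=(1-z^2)^{3N}P(z)$, and the limit in (17) is $\|h_*\|_{\mathcal H}^2$. By (15), $|h|\le Ce^{-2|\tau|}$ on $[-T,T]$. Dominated convergence gives

$$e^{-\pi\Omega}\|W\|^2=\int_{-T}^Td\tau\,e^{-2\Omega\arcsin(k\cosh\tau)}h^2\to\|e^{-x_*\cosh\tau}h_*\|^2.$$

Hence $\mathcal R_W/\mathcal R_\infty$ tends to the reciprocal of the quotient in (23), evaluated at $h_*$.

Every positive element of $\mathcal H$ is a limit of such functions $h_*$. To see this, let $b(z)$ be its image in $H^2$ and put $a=3N-\frac12$. Since $|1-z^2|\le2|1-r^2z^2|$ for $0<r<1$,

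$$(1-z^2)^a\,\big[(1-r^2z^2)^{-a}\,b(rz)\big]\to b\quad\text{in }H^2\text{ as }r\uparrow1.$$

The Taylor polynomials of the bracket are real and converge uniformly on the closed disc, so they are eventually positive on $[-1,1]$. This proves $\limsup\mathcal E\le1/\lambda(x_*)$.

We turn to the lower bound. If $x_*=0$ it follows from (8), which gives $\liminf\inf_\omega w_\Omega(\omega)\ge1$.

Suppose that $x_*>0$, and put $L=\liminf\mathcal E$. Passing to a subsequence, choose windows of duration $2T$ such that $\|W\|=1$, $\mathcal R_W/\mathcal R_\infty\to L$, and $W\to f$ weakly in $L^2$. Weak lower semicontinuity on bounded frequency intervals, together with (8), gives $\|f\|_{\mathcal H}^2\le L$.

Fix $\eta<1$, and let $F$ be the part of $W$ with frequencies $|\omega|\le\eta\Omega$. By (8), with constants that may depend on $\eta$,

$$\|F\|_{\mathcal H}\le C,\qquad\|W-F\|\le Ce^{-\pi\eta\Omega/2}.$$

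So $F\to f$ weakly in $\mathcal H$, and therefore locally uniformly in the open strip.

Let $F_\delta$ and $f_\delta$ be the averages of $F$ and $f$ over $[\tau-\delta,\tau+\delta]$. The Cauchy-Schwarz inequality gives $|F_\delta|\le C\delta^{-1/2}$ on the closed strip. Because $W$ vanishes outside $[-T,T]$, it also gives $|F_\delta|\le C\delta^{-1/2}e^{-\pi\eta\Omega/2}$ for real $|\tau|\ge T+\delta$. The maximum principle for bounded holomorphic functions now yields

$$\left|F_\delta(\tau)\,\exp\left\{\eta\Omega\arcsin\frac{\cosh\tau}{\cosh(T+\delta)}\right\}\right|\le C\delta^{-1/2}\quad\text{on }\mathcal S_{T+\delta},\tag{24}$$

since the real part of the arcsine is $0$ on the edges and $\pi/2$ on the slits.

Put $y=\eta e^{-\delta}x_*$. Taking the limit in (24) shows that $h=e^{y\cosh\tau}f_\delta$ is bounded in the strip. On the edges $|h|=|f_\delta|$. The image of $h$ in the disc therefore lies in $H^1$ and has square-integrable boundary values, so it lies in $H^2$ [18]. Thus $\|h\|_{\mathcal H}=\|f_\delta\|_{\mathcal H}\le\sqrt L$, and (23) gives $\|f_\delta\|^2\le\lambda(y)L$.

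On $[-T,T]$, (24) eventually bounds $|F_\delta|$ by $C\delta^{-1/2}e^{-(y/2)\cosh\tau}$. Hence $\|F_\delta\|_{L^2[-T,T]}\to\|f_\delta\|$. Moreover $\|F-F_\delta\|\le\delta\|F'\|\le C\delta$. Since $W$ has unit norm on $[-T,T]$, we conclude that

$$1\le\sqrt{\lambda(y)L}+C\delta.$$

Letting $\delta\to0$ and then $\eta\to1$ gives $L\ge1/\lambda(x_*)$. This proves (22) and completes the proof of (12).

We can now read off the waiting time. For $\varepsilon>0$, let $T_\varepsilon(\Omega)$ be the infimum of those $T$ for which $\mathcal E(\Omega,T)\le1+\varepsilon$. Define $x_\varepsilon$ by $\lambda(x_\varepsilon)=1/(1+\varepsilon)$. Apply (22) with $x_*$ slightly above and slightly below $x_\varepsilon$, and use the monotonicity of $\mathcal E$ in $T$. We obtain

$$\boxed{\;2T_\varepsilon(\Omega)=\frac{2\beta}\pi\ln\frac{2\beta\Omega}{\pi x_\varepsilon}+o(1)\qquad(\Omega\to\infty).\;}\tag{25}$$

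This does not depend on $p$ or $c_0$. For uniform acceleration it is $(4/g)\ln(4\Omega/gx_\varepsilon)+o(1)$. For the spectrum (3), section **2** shows that the same time suffices for one window to reproduce the whole spectrum below $\Omega$.

By (11), the term $(2\beta/\pi)\ln(1/x_\varepsilon)$ behaves as $\pi\beta/\sqrt{2\varepsilon}$ for small $\varepsilon$. This part of (25) is what a $T^{-2}$ correction would suggest. The term in $\ln\Omega$ is an additional delay that such a correction does not reveal.

### 3(c). A window of fixed shape

The shape of the windows (16) changes with $\Omega$. Suppose instead that $W(\tau)=\chi(\tau/T)$, where $\chi$ is a single window supported in $[-1,1]$ and $T=T(\Omega)>0$ is nondecreasing. *Under (7), the following statements are equivalent:*

(i) $\displaystyle\int^\infty\frac{d\Omega}{\Omega\,T(\Omega)}<\infty$.

(ii) *For some $\chi\ge0$, $\mathcal R_W(\Omega)/\mathcal R_\infty(\Omega)\to1$ as $\Omega\to\infty$.*

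(iii) *For some $\chi$ and some $\alpha>0$, $\mathcal R_W(\Omega)\le e^{-\alpha\Omega}$ for all large $\Omega$.*

Put $T_j=T(2^j)$ and $y_j=2^jT_j$. By monotonicity, (i) is equivalent to $\sum1/T_j<\infty$.

Assume (i), and choose $j_0$ so that $\sum_{j\ge j_0}8e/T_j\le1$. Define $\chi$ by

$$\hat\chi(y)=\prod_{j\ge j_0}\left[\frac{\sin(ey/y_j)}{ey/y_j}\right]^{2^{j+3}}.\tag{26}$$

This is an infinite convolution of uniform probability densities whose half-widths sum to at most 1. So $\chi$ is nonnegative and supported in $[-1,1]$. It is smooth because $\hat\chi$ decays faster than any power.

Let $\mu=\min(|y|/T,\Omega)$. If $2^j\le\mu<2^{j+1}$ with $j\ge j_0$, then $|y|\ge y_j$, and hence $|\hat\chi(y)|\le e^{-2^{j+3}}\le e^{-4\mu}$. With (8), this gives for all $y$ and all large $\Omega$

$$|\hat\chi(y)|^2\,w_\Omega(y/T)\le C(1+|y|)^p\,|\hat\chi(y)|.$$

Also $w_\Omega(y/T)\to1$, because $T\to\infty$. Dominated convergence in (2) proves (ii), and (ii) clearly implies (iii).

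Assume (iii), and normalise $\chi$ so that $|\hat\chi|\le1$. For $\omega\ge\Omega$, $\mathcal R_\infty(\Omega-\omega)$ is bounded below by a positive constant. Taking $\Omega=2^j$ in (1), we find $\int_{y_j}^\infty dy\,|\hat\chi|^2\le Ce^{-\alpha2^j}$. By Jensen's inequality, the mean of $-\ln|\hat\chi|^2$ over $[y_j,2y_j]$ is then at least $\alpha2^j$ for large $j$. Therefore

$$\int_{y_j}^{2y_j}dy\,\frac{-\ln|\hat\chi(y)|^2}{y^2}\ge\frac\alpha{4T_j}.$$

These intervals do not overlap. The Paley-Wiener theorem [15] states that $\int dy\,\big|\ln|\hat\chi|\big|/(1+y^2)$ is finite for every nonzero $\chi\in L^2$ that vanishes on a half-line. Summing over $j$ proves (i).

For the spectrum (3), equation (4) shows that the criterion of [8] follows from (ii) and implies (iii). So it too can be met exactly when (i) holds. The power law of [8] can therefore be replaced by $(\ln\Omega)^{1+\delta}$ for any $\delta>0$. No fixed shape works with $T=O(\ln\Omega)$, so attaining (25) requires a window adapted to the gap.

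## 4. Detector response in Schwarzschild and de Sitter spacetimes

The geometry enters section **3** only through $\mathcal R_\infty$. Consider a static detector at radius $r$, either outside a (1+1) dimensional Schwarzschild black hole of mass $M$ or inside the static patch of de Sitter spacetime with Hubble constant $H$. The local inverse temperatures are

$$\beta_{\rm S}=8\pi M\sqrt{1-2M/r},\qquad\beta_{\rm dS}=2\pi H^{-1}\sqrt{1-H^2r^2}.\tag{27}$$

In (1+1) dimensions, take a massless field in the vacuum defined by the Kruskal modes. On the trajectory its Wightman function is $-(2\pi)^{-1}\ln\sinh[\pi(\tau-\tau'-i0)/\beta]$, up to an infrared constant [19]. That constant would affect a finite-time monopole response, so we couple the detector to the proper-time derivative of the field, as in [20]. Applying $\partial_\tau\partial_{\tau'}$ gives $2\pi$ times the function in (3).

In (3+1) dimensional de Sitter spacetime, take the conformally coupled massless field in the Bunch-Davies state, with the ordinary monopole coupling. Its Wightman function is $1/4\pi^2$ divided by the squared interval in the embedding Minkowski space [19]. A static trajectory is a hyperbola of acceleration $2\pi/\beta_{\rm dS}$ in that space, so we obtain (3) exactly.

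All the preceding results therefore hold in these cases. Let $E$ be the gap measured with respect to the Killing time $t$. Then (25) gives the least Killing time as

$$\Delta t_{\rm S}=16M\ln\frac{16ME}{x_\varepsilon}+o(1),\qquad\Delta t_{\rm dS}=\frac4H\ln\frac{4E}{Hx_\varepsilon}+o(1),\tag{28}$$

as $E\to\infty$, whatever the position of the detector.

## 5. Conclusions

A thermal spectrum is defined by an infinitely long measurement, and equation (12) says how closely a finite measurement can approach it at high energies. At fixed duration, the lowest temperature that an accelerated detector can register at large gap is $1/\beta_T$, which exceeds the Unruh temperature. It also exceeds the value $(g/2\pi)\coth(gT/2)$ that the modular flow of a causal diamond assigns to the midpoint of the same trajectory [21]. Any duration that tends to infinity is enough to recover the Unruh temperature. Recovering the Planck rate takes the logarithmic time (25), and no choice of window does better.

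These statements concern the lowest order of perturbation theory and the duration of a single run. The excitation probability is exponentially small, so many runs are still needed to measure it. We have not estimated the rate of convergence in (12). It would be of interest to extend the analysis to non-stationary trajectories, such as infall into a black hole, where the geometry itself limits the available proper time.

## Appendix A

We prove (17). By (15), $\partial_\tau=\Delta\,[2k'(1-z^2)]^{-1}\partial_z$. Induction on $j$ gives, for $j\le n$,

$$\Omega^{-j}\,\partial_\tau^j(e^{\Omega\theta}h)=e^{\Omega\theta}(1-z^2)^{N-2j}\Delta^NQ_j(z),\tag{29}$$

where the polynomials $Q_j$ have bounded degrees and coefficients. These derivatives vanish at $\tau=\pm T$, so $W$ is $C^n$. By (15) we also have $|\Delta|\le Ce^{-2|\operatorname{Re}\tau|}$, uniformly in $k$.

Let $B_1(v)$ be the value of $e^{-\pi\Omega/2}e^{\Omega\theta}h$ at $\tau=v-i\pi/2$. Let $B_2(v)$ be the value of $e^{\Omega\theta}h$ at $\tau=v-i0$ for $|v|>T$, and zero otherwise. Cauchy's theorem in the lower half of the strip gives

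$$\hat W(\omega)=e^{\pi(\Omega-\omega)/2}\hat B_1(\omega)-\hat B_2(\omega).$$

Substituting in (1), with $q=q(\Omega-\omega)$, we get

$$\mathcal F_W=\int_{\omega<\Omega}\frac{d\omega}{2\pi}\,q\,\big|\hat B_1-e^{-\pi(\Omega-\omega)/2}\hat B_2\big|^2+\int_{\omega>\Omega}\frac{d\omega}{2\pi}\,q\,\big|\hat B_2-e^{-\pi(\omega-\Omega)/2}\hat B_1\big|^2.\tag{30}$$

Each $B_l$ has the form $e^{i\Omega\psi_l}h$ with $\psi_l$ real. The lower edge and the lower sides of the slits together correspond to $z=e^{-i\varphi}$, $0<\varphi<\pi$. There (15) gives $\psi_l'=k/\sin\varphi$. The edge is the part with $|\tanh\tau|>1$, that is, $\sin\varphi>k$. Hence $\psi_1'<1$ and $\psi_2'>1$.

Let $\mu_l$ be the image of the measure $|\hat B_l|^2d\omega/2\pi$ under $s=\omega/\Omega$. By dominated convergence,

$$\int e^{its}\,d\mu_l(s)=\int dv\,B_l(v+t/\Omega)\,\overline{B_l(v)}\to\int dv\,e^{it\psi_{l*}'}\,|h_*|^2.$$

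When $k_*=0$ the slits recede to infinity, so the limit is zero for $l=2$, while $\psi_{1*}'=0$. By Lévy's continuity theorem, $\mu_l$ converges weakly to the image of $|h_*|^2dv$ under $\psi_{l*}'$. The limit of $\mu_1$ is carried by $s<1$, and that of $\mu_2$ by $s>1$.

By (29), the moments of order $2n>p$ of $\mu_l$ are bounded. The function $\Omega^{-p}q(\Omega(1-s))$ is at most $C(1+|s|)^p$, and it tends to $|1-s|^p$ locally uniformly away from $s=1$. We may therefore pass to the limit on each of the half-lines $s<1$ and $s>1$.

It follows that the two terms in (30) that carry exponential factors have weighted squared norms $o(\Omega^p)$. The remaining terms give

$$\frac{\mathcal F_W}{\Omega^p}\to\sum_{l=1,2}\int dv\,|h_*|^2\,|1-\psi_{l*}'|^p.$$

Changing the variable from $v$ to $\varphi$ yields (17).

## Appendix B

We prove (20). Let $\Gamma=\{s\in\mathbb R:|s|\ge1\}$. On $\mathbb C\setminus\Gamma$ define the even function $\gamma$, and then $\Phi$, by

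$$\gamma(0)=\gamma'(0)=0,\qquad\gamma''(s)=-\frac{k'}{(1-k^2s^2)\sqrt{1-s^2}},\qquad\Phi=\Omega\arccos k+x\gamma.\tag{31}$$

They are continuous up to each side of $\Gamma$. On $(-1,1)$ we have $\gamma(t)\le-k't^2/2$ and $\gamma'(t)=-\arctan(k't/\sqrt{1-t^2})$. Integration by parts gives $\gamma(1)=k^{-1}\arcsin k-\pi/2$, so $\Phi(1)=\pi(\Omega-x)/2$.

On the upper side of $(1,\infty)$, $\gamma''$ is purely imaginary, with a simple pole of residue $i/2$ at $s=1/k$. Hence $\operatorname{Re}\gamma'$ equals $-\pi/2$ on $(1,1/k)$ and vanishes beyond $1/k$. At infinity, $\gamma''=O(|s|^{-3})$ and $\gamma'(i\infty)=-i\operatorname{artanh}k'=-iT$. Therefore

$$\operatorname{Re}\Phi=\frac\pi2(\Omega-x|s|)_+\ \text{ on }\Gamma,\qquad\operatorname{Re}\Phi=xT|\operatorname{Im}s|+O(1)\ \text{ as }|s|\to\infty.\tag{32}$$

Parametrise $\mathbb C\setminus\Gamma$ by $s=2\zeta/(1+\zeta^2)$ with $|\zeta|<1$. For a polynomial $P$ as in (13), put

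$$U=[(1+\zeta^2)^2-4k^2\zeta^2]^N\,P(\zeta).$$

This function has the properties listed after (20).

Let $W$ have duration $2T$. Then $|\hat W(xs)|\le C_W(1+|s|)^{-2}e^{xT|\operatorname{Im}s|}$. By (32), $\hat W(xs)e^{-\Phi}U$ decays at infinity, and Cauchy's formula gives, for $-1<t<1$,

$$\hat W(xt)\,e^{-\Phi(t)}U(t)=\frac1\pi\int_\Gamma\frac{ds}{s-t}\,\hat W(xs)\,\operatorname{Im}\big[e^{-\Phi}U\big].\tag{33}$$

Boundary values are taken from above.

From (1), (32) and the evenness of $|\hat W|$,

$$\mathcal F_W\ge\frac x{4\pi}\int_\Gamma ds\,|\hat W(xs)|^2\,q(\Omega-x|s|)\,e^{-2\operatorname{Re}\Phi}.$$

Apply the Cauchy-Schwarz inequality to (33), using $|s-t|\ge(1-|t|)|s|$. This gives

$$|\hat W(xt)|^2\le\frac{4\mathcal F_W\,J}{\pi x}\,\frac{e^{2\Phi(t)}}{(1-|t|)^2U(t)^2},\qquad J=\int_\Gamma\frac{ds}{s^2}\,\frac{\big(\operatorname{Im}[e^{-ix\operatorname{Im}\gamma}U]\big)^2}{q(\Omega-x|s|)}.\tag{34}$$

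The integral $J$ does not involve $W$, and it remains to find its limit.

On $\Gamma$ we have $\zeta=e^{i\varphi}$, $s=1/\cos\varphi$ and $|U|=4^N|\cos^2\varphi-k^2|^N|P|$. Also $\Omega^p/q\le C\,|1-k|s||^{-p}$. Since $2N\ge p$, the function $\Omega^pU^2/(qs^2)$ is bounded by $C/s^2$. It therefore converges in $L^1(\Gamma)$.

Now use $(\operatorname{Im}Z)^2=\frac12|Z|^2-\frac12\operatorname{Re}Z^2$. The second term carries the phase $2x\operatorname{Im}\gamma$. On any compact subinterval of $\Gamma$ that avoids $\pm1$ and $\pm1/k_*$, equation (31) bounds $|\operatorname{Im}\gamma''|$ away from zero. By van der Corput's second derivative estimate, the integral of $e^{-2ix\operatorname{Im}\gamma}$ over such an interval is $O(x^{-1/2})$. Approximating the limiting amplitude in $L^1$ by step functions shows that the second term contributes nothing in the limit.

With $|ds|/s^2=|\sin\varphi|\,d\varphi$, we are left with

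$$\Omega^pJ\to\frac\pi2\left\langle|U_*|^2\,|\sin\varphi|\,\left|1-\frac{k_*}{|\cos\varphi|}\right|^{-p}\right\rangle.$$

The zeros of $(1+\zeta^2)^2-4k^2\zeta^2$ lie on the unit circle, and $\exp\langle\ln|\sin\varphi|\rangle=\frac12$. By (13), we can choose $P$ so that the limit is less than $(1+\sigma)\pi/(4D_*^p)$. Inserting this and $\gamma(t)\le-k't^2/2$ in (34) gives (20).

## Appendix C

We establish the properties of $\lambda$. Write $e_x(u)=e^{-x\cosh u}$.

The operator $K_0$ is the Fourier multiplier $\operatorname{sech}\pi\omega$, so $\lambda(0)=1$. By (23), $0<\lambda(x+\delta)\le e^{-2\delta}\lambda(x)$, so $\lambda$ is strictly decreasing. It is continuous for $x>0$ because $e_x$ is continuous in the supremum norm there. It is continuous at 0 by monotone convergence in (23).

Since $K_x(u,v)\le e_x(u)e_x(v)/2\pi$, we have

$$\lambda(x)\le\frac{\|e_x\|^2}{2\pi}\sim\frac{e^{-2x}}{\sqrt{4\pi x}}\qquad(x\to\infty).$$

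The trial vector $e_x$ concentrates at $u=0$ and attains this bound asymptotically. This proves the first part of (11).

For small $x$ put $\ell=\ln(1/x)$. The inequality $\cosh\pi\omega\ge1+\pi^2\omega^2/2$ gives

$$\|h\|_{\mathcal H}^2-\|e_xh\|^2\ge\int du\left[\frac{\pi^2}2|h'|^2+(1-e_x^2)|h|^2\right].$$

Here $1-e_x^2$ is nonnegative, and it is at least $1-e^{-1}$ for $|u|\ge\ell$. The right side is therefore at least $\|h\|^2$ times the ground state energy of a square well of fixed depth and half-width $\ell$. That energy is $[1+o(1)]\pi^4/8\ell^2$. Since $\|h\|\ge\|e_xh\|$, we obtain $1/\lambda-1\ge[1+o(1)]\pi^4/8\ell^2$.

For the reverse inequality put $\ell'=\ell-3\ln\ell$. Take $\psi=e_x^{-1}\cos(\pi u/2\ell')$ on $|u|\le\ell'$, and zero elsewhere. On this interval $e_x=1+O(\ell^{-3})$. The inequality $\operatorname{sech}\pi\omega\ge1-\pi^2\omega^2/2$ then gives

$$\lambda(x)\ge\frac{(\psi,K_x\psi)}{\|\psi\|^2}\ge1-\frac{\pi^4}{8\ell'^2}-O(\ell^{-3}).$$

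This proves the second part of (11).
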